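\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bsa}{\mathcal B^{\mathrm{sa}}}
\newcommand{\Binj}{\mathcal B^{\mathrm{sa}}_{\mathrm{inj}}}
\newcommand{\Csa}{\mathcal C^{\mathrm{sa}}}
\newcommand{\CF}{\mathcal C\!\mathcal F^{\mathrm{sa}}}
\newcommand{\FU}{{}_{\mathcal F}\mathcal U}
\newcommand{\FUinj}{{}_{\mathcal F}\mathcal U_{\mathrm{inj}}}
\newcommand{\UK}{\mathcal U_{\mathcal K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

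\title[Disjoint ranges and unbounded Fredholm operators]
{Disjoint Operator Ranges and Unbounded Fredholm Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47A53; Secondary: 47B25, 58J30, 19K56}

\begin{abstract}
We give a short proof of the theorem of Booss-Bavnbek, Lesch and Phillips
that the possibly unbounded self-adjoint Fredholm operators in a separable
Hilbert space form a path-connected space in the gap topology. The proof
needs neither the spectral theorem nor a distinction of cases. It rests on
two fixed positive operators whose ranges meet only in zero. As an
application, the same two operators yield an explicit homotopy which
recovers Joachim's theorem that this space classifies $K^1$.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give an elementary reason for the
connectedness of $\CF$, the space of all self-adjoint Fredholm operators,
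bounded or not, in a separable Hilbert space $H$. The space carries the gap
metric $\delta(T_1,T_2)=\|P_{T_1}-P_{T_2}\|$, where $P_T$ is the orthogonal
projection of $H\times H$ onto the graph of $T$. The bounded operators in
$\CF$ fall into three components \cite{AS}. Booss-Bavnbek, Lesch and
Phillips \cite[Theorem 1.10]{BLP} discovered that $\CF$ itself is
path-connected, and showed that its Cayley image is dense among the
unitaries $U$ with $U+I$ Fredholm. We prove both statements in
Section~\ref{s:conn}.

Our argument is the following. Fix injective positive operators $K$ and $L$
with $\ran K\cap\ran L=\{0\}$. A small real shift makes a given $T\in\CF$
invertible. Its inverse $A$ is bounded, self-adjoint and injective, and it
keeps these properties along
\[
   A\ \rightsquigarrow\ KAK\ \rightsquigarrow\ L,
\]
where we first move the two outer factors linearly from $I$ to $K$ and then
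follow a line segment. Inverting again, we have joined $T$ to $L^{-1}$.

Let us compare this with the earlier proofs. In \cite{BLP} the Cayley
transform of $T$ is split into two spectral parts, and each part is
contracted by the functional calculus. Two cases then arise. A
finite-dimensional part is rotated through $-1$, while an
infinite-dimensional part is first deformed into an operator without
eigenvalues and then rotated through $+1$. For expositions of the subject
see \cite{Wat,DSW}. Connectedness also follows from the theorem of Joachim
\cite{Joa}, proved by $KK$-theory, that $\CF$ is a classifying space for
$K^1$.

The work closest to ours is Prokhorova's proof of Joachim's theorem
\cite{Pro}. She shows that the invertible elements of $\CF$ form a
contractible space \cite[Propositions 4.2 and 4.3]{Pro}. To do so she
passes to inverses, reduces to compact operators, and contracts these by
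the method of Dixmier and Douady \cite{DD}, which requires strongly
continuous families of isometries and a proof that they act
norm-continuously on compact operators. The passage to inverses and the
reduction to compact operators are thus not new, and we claim no novelty
for the step from $A$ to $KAK$. Our contribution is the observation that,
for a suitable $K$, a line segment finishes the proof. The deformation is
then polynomial in the parameter on each of its two pieces, so its norm
continuity is evident.

Dense operator ranges with trivial intersection go back to von Neumann
\cite[Satz 18]{vN}; see \cite[Theorem 3.6]{FW} for Dixmier's approach. We
need only one example and verify it directly. The device we use for it,
analytic functions and a change of sign, is a familiar one in that subject.

In Section~\ref{s:type}, which is not needed for the main theorem, we apply
the same two steps to all unitaries $U$ with $U+I$ Fredholm. The resulting
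homotopy determines the homotopy type of $\CF$. This conclusion is due to
Joachim and Prokhorova, but our proof does without $KK$-theory and without
the open coverings, fibre bundles and gluing theorem used in \cite{Pro}.

\subsection*{Notations}
Throughout, $H$ is a separable complex Hilbert space of infinite dimension.
(In finite dimension $\CF$ is a real vector space, and the proof of
Theorem~\ref{t:main}(b) applies unchanged.) We write
\begin{align*}
 \Csa   &\quad\text{for the self-adjoint operators in $H$, bounded or not},\\
 \CF    &\quad\text{for the Fredholm operators in $\Csa$},\\
 \Bsa   &\quad\text{for the bounded operators in $\Csa$},\\
 \Binj  &\quad\text{for the injective operators in $\Bsa$},\\
 \FU    &\quad\text{for the unitaries $U$ with $U+I$ Fredholm},\\
 \FUinj &\quad\text{for those $U\in\FU$ with $U-I$ injective},\\
 \UK    &\quad\text{for the unitaries $U$ with $U-I$ compact}.
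\end{align*}
The first two spaces carry the gap metric and the others the operator norm.
The Cayley transform of $T\in\Csa$ is $\kappa(T)=(T-i)(T+i)^{-1}$.

\section{The connectedness theorem}\label{s:conn}

\subsection{Bounded injective operators}

\begin{lemma}\label{l:KL}
There are injective compact operators $K,L\ge0$ on $H$ with
\[
  \ran K\cap\ran L=\{0\}.
\]
\end{lemma}

\begin{proof}
Identify $H$ with $L^2(-\pi,\pi)$. Put $Ke^{inx}=2^{-|n|}e^{inx}$ for
$n\in\Z$, and $L=SKS$, where $S$ is multiplication by $\sgn x$. Functions in
$\ran K$ have exponentially decaying Fourier coefficients, so they are real
analytic. Suppose that $f=Sg$ with $f,g\in\ran K$. Then $f-g$ vanishes on
$(0,\pi)$ and $f+g$ vanishes on $(-\pi,0)$. Both vanish identically by
analyticity, and so $f=0$.
\end{proof}

We fix such a pair $K,L$.

\begin{prop}\label{p:inj}
The space $\Binj$ is contractible. In particular it is path-connected.
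\end{prop}

\begin{proof}
Let $A\in\Binj$ and $0\le t\le1$. Since $K$ is positive and injective,
$C_t:=(1-t)I+tK$ is injective. Hence
\begin{equation}\label{e:first}
   t\mapsto C_tAC_t
\end{equation}
is a path in $\Binj$ from $A$ to $KAK$. We continue it to $L$ by
\begin{equation}\label{e:second}
   t\mapsto(1-t)KAK+tL .
\end{equation}
If this operator annihilates $x$ for some $t>0$, then
$Lx\in\ran K\cap\ran L=\{0\}$, and so $x=0$. Thus \eqref{e:second} also
stays in $\Binj$. Both expressions are norm-continuous in $(t,A)$.
\end{proof}

\subsection{The space $\CF$ and its Cayley image}

\begin{theorem}[{\cite[Theorem 1.10]{BLP}}]\label{t:main}
\textup{(a)} In the gap metric, $\CF$ is path-connected.

\noindent\textup{(b)} We have $\kappa(\CF)=\FUinj$, and this set is dense
in $\FU$.
\end{theorem}

\begin{proof}
(a) For $A\in\Binj$ the operator $A^{-1}:\ran A\to H$ is self-adjoint and
bijective, so it lies in $\CF$. Moreover the map
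\begin{equation}\label{e:cont}
   \Binj\times\R\longrightarrow\Csa,\qquad (A,\lambda)\mapsto A^{-1}+\lambda,
\end{equation}
is continuous. Indeed, the graph of $A^{-1}+\lambda$ is the range of the
left invertible operator $G:h\mapsto(Ah,\,h+\lambda Ah)$, so the graph
projection is $G(G^*G)^{-1}G^*$.

Now let $T\in\CF$. With respect to $H=\ker T\oplus\ran T$ we have
$T=0\oplus T_1$, where $T_1$ has a bounded inverse. So there is an $\eps>0$
such that $T-\lambda$ has a bounded inverse for $0<\lambda\le\eps$. Put
$A:=(T-\eps)^{-1}\in\Binj$. By \eqref{e:cont}, the operators
$T-\lambda=A^{-1}+(\eps-\lambda)$, $0\le\lambda\le\eps$, form a path in
$\CF$ from $T$ to $A^{-1}$. By Proposition~\ref{p:inj} and \eqref{e:cont},
there is a path in $\CF$ from $A^{-1}$ to $L^{-1}$. The end point does not
depend on $T$, which proves (a).

\smallskip
(b) The identification of the image is the classical computation of von
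Neumann (cf.\ \cite[Theorem 13.19]{Rud}). For $T\in\Csa$ the operator
$U=\kappa(T)$ is unitary, and
\begin{equation}\label{e:cayley}
   I-U=2i(T+i)^{-1},\qquad I+U=2T(T+i)^{-1}.
\end{equation}
As $(T+i)^{-1}$ maps $H$ bijectively onto $\dom T$, we see that $I-U$ is
injective, and that $I+U$ is Fredholm exactly when $T$ is. Conversely, let
$U$ be unitary with $I-U$ injective. Being normal, $I-U$ has dense range,
and on this range $T(h-Uh):=i(h+Uh)$ defines a symmetric operator. The
operators $T+i$ and $T-i$ send $h-Uh$ to $2ih$ and $2iUh$, respectively. So
both are onto, $T$ is self-adjoint, and $\kappa(T)=U$.

For the density, let $U\in\FU$. Since $H$ is separable, $U$ has at most
countably many eigenvalues. Choose numbers $\zeta_n\to1$ of modulus one
which are not eigenvalues. Then $\zeta_n^{-1}U\to U$, each
$\zeta_n^{-1}U-I$ is injective, and $\zeta_n^{-1}U+I$ is Fredholm for
large $n$.
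\end{proof}

\begin{remark}
(a) The proof joins $I$ to $-I$ through invertible operators. Their
inverses run through $I\rightsquigarrow K^2\rightsquigarrow
L\rightsquigarrow-K^2\rightsquigarrow-I$.

\noindent(b) The proof of Theorem~\ref{t:main}(a) also works in a real
Hilbert space, because $K$ and $L$ preserve real-valued functions. It does
not use their compactness, so it works in a non-separable space as well:
take orthogonal sums of copies of $K$ and of $L$.
\end{remark}

\section{The homotopy type of $\CF$}\label{s:type}

\subsection{The deformation in the Cayley picture}
For a unitary $U$ we put
\[
   X:=\tfrac1{2i}(I-U),\qquad Y:=\tfrac12(I+U),
   \qquad\text{so that}\qquad Y+iX=I,\quad Y-iX=U.
\]
Two vectors $x,y$ satisfy $\|y+ix\|=\|y-ix\|$ if and only if
$\langle x,y\rangle$ is real, and then
$\|y\pm ix\|^2=\|x\|^2+\|y\|^2$. In particular $\langle Xh,Yh\rangle$ is
real, and $V:h\mapsto(Xh,Yh)$ is an isometry.

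If $U=\kappa(T)$, then by \eqref{e:cayley} the range of $V$ is the graph of
$T$. Hence $P_T=VV^*$ depends continuously on $U$. Conversely,
$X^*=YX^*+iXX^*$ is a linear combination of two entries of $P_T$, so $U$
depends continuously on $P_T$. This recovers the fact
\cite[Theorem 1.1]{BLP} that $\kappa:\CF\to\FUinj$ is a homeomorphism.

For invertible $T$ we have $T^{-1}=XY^{-1}$. The next lemma extends the
operation $T^{-1}\mapsto CT^{-1}C+B$ to all of $\FU$, where $Y$ need not be
invertible.

\begin{lemma}\label{l:deform}
Let $U\in\FU$, let $C\in\Binj$ with $C-cI$ compact for some $c\ge0$, and let
$B\in\Bsa$ be compact. There is a unique $U'\in\FU$ such that
\begin{equation}\label{e:def}
   U'(z+ix)=z-ix\qquad\text{whenever}\quad Yh=Cz\quad\text{and}\quad x=CXh+Bz .
\end{equation}
Every $w\in H$ has the form $z+ix$ for exactly one such triple $(h,z,x)$,
and the triple is a bounded linear function of $w$. The operator $U'$
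depends continuously on $(U,C,B)$.
\end{lemma}

\begin{proof}
For a triple as in \eqref{e:def}, the number
$\langle x,z\rangle=\langle Xh,Yh\rangle+\langle Bz,z\rangle$ is real.
Therefore
\begin{equation}\label{e:norm}
   \|z+ix\|^2=\|z-ix\|^2=\|z\|^2+\|x\|^2 .
\end{equation}
Consider on $H\times H$ the operators
\[
   M_\pm:=\begin{pmatrix}Y&-C\\ \pm iCX&I\pm iB\end{pmatrix},\qquad
   M_\pm(h,z)=(Yh-Cz,\ z\pm ix),
\]
where again $x=CXh+Bz$. If $M_\pm(h,z)=0$, then $z=x=0$ by \eqref{e:norm}.
This gives $Yh=0$ and $CXh=0$, whence $h=(Y+iX)h=0$. So $M_\pm$ is
injective. Modulo compact operators, $M_\pm$ equals
\[
   \begin{pmatrix}I&-cI\\0&I\end{pmatrix}
   \begin{pmatrix}Y\pm ic^2X&0\\0&I\end{pmatrix}
   \begin{pmatrix}I&0\\ \pm icX&I\end{pmatrix}.
\]
The operator $2(Y\pm ic^2X)=(1\pm c^2)I+(1\mp c^2)U$ is invertible for
$c>0$, and it is normal and Fredholm for $c=0$. Hence $M_\pm$ is Fredholm of
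index zero, and thus invertible.

It follows that both maps $(h,z,x)\mapsto z\pm ix$ are bijections from the
set of triples onto $H$. By \eqref{e:norm}, formula \eqref{e:def} defines a
unitary $U'$. Explicitly, $U'w=2z-w$ with $(h,z)=M_+^{-1}(0,w)$, which gives
the assertions on boundedness and continuity. Finally,
$\ran(U'+I)=\{z\mid Cz\in\ran Y\}$ is closed and of finite codimension,
because $\ran Y$ is. As $U'+I$ is normal, it is Fredholm.
\end{proof}

\subsection{Homotopy equivalences}

\begin{theorem}\label{t:homotopy}
There is a homotopy $\Phi_t:\FU\to\FU$, $0\le t\le2$, such that

\noindent\textup{(a)} $\Phi_0$ is the identity;

\noindent\textup{(b)} every $\Phi_t$ maps each of $\UK$ and $\FUinj$ into
itself;

\noindent\textup{(c)} $\Phi_2$ maps $\FU$ into $\UK\cap\FUinj$.
\end{theorem}

\begin{proof}
Let $\Phi_t(U)$ be the operator $U'$ of Lemma~\ref{l:deform} for
\[
   (C,B)=\begin{cases}\bigl((1-t)I+tK,\ 0\bigr),&0\le t\le1,\\
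                      \bigl(K,\ (t-1)L\bigr),&1\le t\le2.\end{cases}
\]
For $t=0$ we have $z=Yh$ and $x=Xh$, so \eqref{e:def} reads $U'h=Uh$. This
is (a).

For $w=z+ix$ we have $(I-U')w=2ix=2i(CXh+Bz)$. Hence $I-U'$ is compact if
$X$ is compact, and it is compact for every $U$ if $t\ge1$.

Suppose next that $U'w=w$. Then $x=0$ and $w=z$. If $t\le1$ and
$U\in\FUinj$, then $CXh=0$ forces $h=0$, so $Cz=Yh=0$ and $z=0$. If $t>1$
and $U$ is arbitrary, then $(t-1)Lz=-KXh$, and Lemma~\ref{l:KL} gives $z=0$.
In either case $I-U'$ is injective. This proves (b) and (c).
\end{proof}

\begin{cor}[\cite{Joa}, {\cite{Pro}}]\label{c:K1}
The inclusions of $\FUinj$, $\UK$ and $\UK\cap\FUinj$ into $\FU$ are
homotopy equivalences. Consequently $\CF$ and its subspace of operators
with compact resolvent are classifying spaces for $K^1$.
\end{cor}

\begin{proof}
By Theorem~\ref{t:homotopy}, $\Phi_2$ is a homotopy inverse of each
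inclusion. By \eqref{e:cayley}, the homeomorphism $\kappa:\CF\to\FUinj$
takes the operators with compact resolvent onto $\UK\cap\FUinj$. It remains
to recall that $\UK$ is homotopy equivalent to the stable unitary group
$\varinjlim U(n)$ \cite{Pal}, which classifies $K^1$.
\end{proof}

\begin{remark}
In \cite{BLP} the spectral flow of a loop in $\CF$ is defined as the winding
number of its Cayley transform. The winding number is an isomorphism
$\pi_1(\FU)\to\Z$ \cite[Section 6]{KL}, where one also finds the homotopy
equivalence $\UK\hookrightarrow\FU$. By Corollary~\ref{c:K1}, spectral flow
is therefore an isomorphism $\pi_1(\CF)\to\Z$. This was left open in
\cite{BLP} and first followed from \cite{Joa}.
\end{remark}

\end{document}
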